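\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\R P^2}
\newcommand{\CP}{\C P^2}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}{\mathrm{conj}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Unknottedness of the Arnold surfaces of\\ random real plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonsingular real plane curve of even degree gives rise to two closed surfaces in the four-sphere $\CP/\conj$, its Arnold surfaces. Rokhlin conjectured that both are smoothly unknotted whenever the curve has real points. We prove this for every curve of degree $d$ outside an exponentially thin neighbourhood of the discriminant. For large $d$ the counterexamples, if any, have Kostlan measure at most $\exp(-d/150)$. The reason is that every curve with $l\geq 1$ ovals, whatever its degree, satisfies the conjecture once a curve without real points of degree at least $6\sqrt l+30$ has been added to it and the union has been smoothed.
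\end{abstract}

\section{Introduction}

Can a real plane curve be knotted once the complex conjugation has been divided out? The quotient $\CP/\conj$ is a four-sphere \cite{Kuiper,Massey}. A curve of even degree defines two closed surfaces in it, which go back to the work of V.~I.~Arnold \cite{Arnold} on Hilbert's sixteenth problem, and V.~A.~Rokhlin conjectured that they are unknotted. The published results on this conjecture deal with curves obtained by particular constructions. We prove it here for all curves except an exponentially small proportion, see Corollary \ref{coro 1}.

We begin with some notation. Let $V_d$ be the space of real forms of degree $d$ in three variables and let $q=x_0^2+x_1^2+x_2^2$. When $d$ is even, we view $F\in V_d$ as a function on $\RP$ by restricting it to the unit sphere, and we write $F-\eps$ for $F-\eps q^{d/2}$. We denote by $Z(F)\subset\RP$ its real zero locus and by $\chi(F)$ the Euler characteristic of the open set $\{F>0\}\subset \RP$. The form $F$ is \emph{regular} if it has no real singular point, and \emph{nonsingular} if its complex curve $C_F\subset\CP$ is smooth. A regular form satisfies $\chi(F)+\chi(-F)=1$. A \emph{node} of $F$ is a nondegenerate critical point lying on $Z(F)$. It is a \emph{saddle}, a \emph{maximum} or a \emph{minimum}, according to the Hessian.

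For a nonsingular form $f$ of even degree, we set
$$\A(f)=(C_f/\conj)\cup\{f\geq 0\}\subset \CP/\conj=S^4,$$
the corner along $Z(f)$ being smoothed. The \emph{Arnold surfaces} of $C_f$ are $\A(f)$ and $\A(-f)$. A surface $\A\subset S^4$ is \emph{standard} if the pair $(S^4,\A)$ is diffeomorphic to a connected sum of unknotted tori and of the two unknotted projective planes, with normal Euler numbers $\pm2$. Rokhlin's conjecture \cite[2.1]{Fin1} states that $\A(f)$ and $\A(-f)$ are standard whenever $Z(f)\neq\emptyset$.

The case of maximal nests goes back to S.~Akbulut \cite{Akbulut}. S.~Finashin \cite{Fin1} proved the conjecture for small perturbations of generic unions of real lines and for certain doubled curves. He also described how Arnold surfaces, which are constant along paths of nonsingular forms, change across the discriminant. We use the following part of his work.

\begin{Theorem}[Theorems 3.1 and 4.1 of \cite{Fin1}]\label{theo 0}
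Let $d$ be even.
\begin{enumerate}
\item Let $(f_t)_{t\in[0,1]}$ be a path in $V_d$ such that $f_0$ defines $d$ real lines, no three of which are concurrent, and $f_t$ is nonsingular for $t>0$. Then $\A(f_1)$ and $\A(-f_1)$ are standard.
\item Let $(f_t)_{t\in[-1,1]}$ be a path in $V_d$ which is nonsingular for $t\neq0$ and crosses the discriminant transversally at $t=0$. Assume that the only singular point of $f_0$ is a saddle or a maximum, and orient the path so that $\chi(f_1)=\chi(f_{-1})-1$. Then
$$(S^4,\A(f_1))\cong(S^4,\A(f_{-1}))\,\#\,(S^4,P),$$
where $P$ is an unknotted projective plane, the same in all cases.
\end{enumerate}
\end{Theorem}

Minima are excluded from the second part. Crossing one has the effect of a rational blow-down, or its inverse, on the double cover of $S^4$ branched along the surface \cite[\S 4]{Fin1}. Moreover, summands $P$ are not known to cancel, so that standardness propagates only in the direction in which $\chi$ decreases. Both difficulties can be overcome as soon as the curve can be degenerated so as to split off a component without real points, of moderate degree. This is our main result.

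\begin{Theorem}\label{theo 1}
Let $g$ be a regular form of even degree $n$ with $Z(g)\ne\emptyset$, and let $h$ be a positive form of even degree $m$. Let $f\in V_{n+m}$ be a nonsingular form which can be joined to $gh$ by a path of regular forms, for instance a small perturbation of $gh$. If
$$m\geq 6\sqrt{\max(\chi(g),0)}+30,$$
then $\A(f)$ is standard. In particular, at least one Arnold surface of $C_f$ is standard if $m\geq30$, and both are if $m\geq 6\sqrt l+30$, where $l$ is the number of ovals of $g$.
\end{Theorem}

The curve $Z(g)$ is arbitrary, and the bound on $m$ does not depend on its degree. The hypothesis on $f$ turns out to be satisfied by most curves. We equip $V_d$ with the $O(3)$-invariant scalar product for which the monomials $\binom{d}{\alpha}^{1/2}x^\alpha$ are orthonormal. We denote by $\mu_d$ the associated standard Gaussian measure, that is the Kostlan measure \cite{Kostlan}, and by $\Sigma_d\subset V_d$ the set of forms which are not regular.

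\begin{Corollary}\label{coro 1}
Let $d$ be even and let $f\in V_d$ be nonsingular, with $Z(f)\neq\emptyset$. If
\begin{equation}\label{far}
\dist(f,\Sigma_d)\geq 2d\exp(-d/144)\,\|f\|,
\end{equation}
then both Arnold surfaces of $C_f$ are standard. For every large enough even $d$, the set of counterexamples to Rokhlin's conjecture in $V_d$ has $\mu_d$-measure at most $\exp(-d/150)$.
\end{Corollary}

The condition $Z(f)\neq\emptyset$ holds with probability tending to one, since the values of $f$ at finitely many distinct points become independent as $d$ grows.

The double plane $\{w^2=f\}$ carries two real structures which lift $\conj$. Their quotients are the double covers of $S^4$ branched along the two Arnold surfaces. Hence, by \cite[Theorem 2.2]{Fin1}, we get the following.

\begin{Corollary}\label{coro 2}
Let $f$ be as in the first part of Corollary \ref{coro 1}. Then the quotient of the double plane $\{w^2=f\}$ by either real structure is completely decomposable, that is, diffeomorphic to a connected sum of copies of $\CP$, $\overline{\CP}$ and $S^2\times S^2$.
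\end{Corollary}

Complete decomposability fails for some other real surfaces, as shown by Finashin and E.~Shustin \cite{FinShu}. For a class of double planes coming from reducible curves, Finashin \cite{Fin2} obtained it after connected sum with enough copies of $\overline{\CP}$. We refer to \cite{DegKha} for a survey. To our knowledge, no published result gives the conclusion of Corollary \ref{coro 1} or \ref{coro 2} on a set of curves known to have measure bounded away from zero.

We do not prove Rokhlin's conjecture in full. For instance, maximal curves never satisfy the hypothesis of Theorem \ref{theo 1}. A proof of the whole conjecture was announced in 2000 in a preprint of F.~Nicou \cite{Nicou}. We know of no published version, have not checked its argument and make no use of it.

To prove Theorem \ref{theo 1}, we join $f$ to a perturbed union of lines by a path which crosses no minimum and along which $\chi$ never drops below $\chi(f)$. The factor $h$ is used in two ways. First, it provides a moving conic, which changes the sign of $g$ locally and turns minima into maxima. Reducible curves already serve in \cite{Fin2} to obtain results up to blow-ups. The new point is that the conic can also change the sign of $g$ globally, which keeps $\chi$ bounded from below independently of the degree. Second, $h$ provides a reserve of small ovals, which pays for the remaining loss. Corollary \ref{coro 1} then follows from the low degree approximation of D.~N.~Diatta and A.~Lerario \cite{DiaLer}, see also \cite{Ancona}. We reprove the case that we need, with explicit constants.

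Section \ref{sec prelim} introduces the paths which we use and gathers the tools to build them. Section \ref{sec proofs} carries out the construction and contains the proofs of Theorem \ref{theo 1} and Corollary \ref{coro 1}.

\section{Admissible paths of real forms}\label{sec prelim}

We first define admissible forms and show that standardness propagates along paths of such forms, see Proposition \ref{prop 1}. We then study the smoothing of a product of forms, and finally the way $\chi$ varies when one factor is a moving conic, see Proposition \ref{prop 2}.

\subsection{Crossing the discriminant}

A path in $V_d$ with regular ends is \emph{generic} if it meets $\Sigma_d$ finitely many times, transversally, at forms having a single real singular point which is a node. Every path with regular ends becomes generic after a small perturbation with fixed ends. If the ends are nonsingular, we may also require that no member have an imaginary singular point, since such points come in pairs and occur in codimension two.

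\begin{Definition}\label{def 1}
Let $d$ be even and $c\in\mathbb Z$. A form $F\in V_d$ is \emph{$c$-admissible} if it takes a negative value and has a neighbourhood in $V_d$ in which
\begin{enumerate}
\item no form has a node which is a minimum,
\item every regular form $G$ satisfies $\chi(G)\geq c$.
\end{enumerate}
A path is $c$-admissible if all its members are.
\end{Definition}

The $c$-admissible forms make up an open subset of $V_d$.

\begin{Lemma}\label{lemme 1}
Let $F$ be a form of even degree which takes a negative value and whose real singular points are nodes, $\nu$ of them being saddles. If no node is a minimum and $\chi(F)-\nu\geq c$, then $F$ is $c$-admissible. The converse holds if $F$ has at most one node.
\end{Lemma}

\begin{proof}
Let $G$ be a form close to $F$. Its critical points with value close to zero lie near the nodes of $F$. There is exactly one near each node, of the same type. If $G$ is regular, Morse theory shows that $\chi(G)-\chi(F)$ is the number of these points which are extrema with positive value, minus the number of those which are saddles with positive value. This gives the first assertion. The converse follows by taking $G=F\pm\eps$.
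\end{proof}

\begin{Proposition}\label{prop 1}
Let $f$ and $f'$ be nonsingular forms of even degree, joined by a $\chi(f)$-admissible path. If $\A(f')$ is standard, then so is $\A(f)$.
\end{Proposition}

\begin{proof}
We may assume that the path $(f_t)$ is generic and has no imaginary singular point. Let $f_t$ be nonsingular. As it takes a negative value, every component of $\{f_t\geq0\}$ has nonempty boundary, so that $\A(f_t)$ is connected. Since $P$ is nonorientable, the connected sum of $\A(f_t)$ with $P$ does not depend on any choice. Consider the connected sum of $(S^4,\A(f_t))$ with $\chi(f_t)-\chi(f)\geq0$ copies of $(S^4,P)$. No minimum is crossed, so by the second part of Theorem \ref{theo 0} its diffeomorphism type does not depend on $t$. At one end it is $(S^4,\A(f))$, and at the other end it is standard.
\end{proof}

\subsection{Products of forms}

\begin{Definition}\label{def 2}
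Let $u_{1,t},\dots,u_{k,t}$, $t\in[0,1]$, be continuous paths of forms whose product $F_t$ has even degree. The path $(F_t)$ is \emph{tame} if, for every $t$, every real singular point of a factor $u_{i,t}$ is a node of this factor, is not a zero of any other factor, and is not a minimum of $F_t$. A concatenation of finitely many such paths is also called tame.
\end{Definition}

No condition is imposed on the way two factors meet at points where both are smooth.

\begin{Lemma}\label{lemme 2}
Let $(F_t)$ be a tame path. There exists $\eps_0>0$ such that, for every $t$ and every $0<\eps\leq\eps_0$, the form $F_t-\eps$ has a neighbourhood in which no form has a node which is a minimum, and in which every form $G$ satisfies
$$b_0(\{G<0\})\leq b_0(\{F_t\leq0\}).$$
\end{Lemma}

\begin{proof}
We claim that for $\eps_0$ small enough, the Hessian of $F_t$ has a negative eigenvalue at every critical point with value in $(0,\eps_0]$. Otherwise there is a sequence $(t_j,x_j)\to(t,x)$ in $[0,1]\times S^2$ such that $x_j$ is a critical point of $F_{t_j}$, with nonnegative Hessian and with positive value tending to zero. The point $x$ is not a singular point of a factor, since the Hessian of $F_t$ has a negative eigenvalue at such a point. So each factor which vanishes at $x$ has nonzero gradient there, and at least one does vanish. At the critical point $x_j$ we thus have
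$$\frac{\Delta F_{t_j}}{F_{t_j}}=\Delta\log F_{t_j}=\sum_{i}\left(\frac{\Delta u_{i,t_j}}{u_{i,t_j}}-\frac{|\nabla u_{i,t_j}|^2}{u_{i,t_j}^2}\right)\longrightarrow-\infty,$$
where $\Delta$ is the trace of the Hessian on $S^2$. This contradiction proves the claim.

Now fix $t$ and $0<\eps\leq\eps_0$, and let $G$ be close to $F_t-\eps$. By the claim and compactness, $G$ has no local minimum with value in $[-\eps/2,0]$. This gives the first assertion.

Assume also that $|G+\eps-F_t|<\eps/4$, and let $U$ be a component of $\{G<0\}$. It contains a local minimum $x$ of $G$. Then $G(x)<-\eps/2$, so that $F_t(x)<3\eps/4$. The component of $\{F_t<3\eps/4\}$ through $x$ lies in $U$. It contains a local minimum of $F_t$, whose value is nonpositive by the claim. Hence $U$ contains a component of $\{F_t\leq0\}$.
\end{proof}

\subsection{Pencils of lines and moving conics}

Let $F$ be a form of even degree whose real singular points are saddles, and let $p\in\RP\setminus Z(F)$. We assume that the lines through $p$ are tangent to the branches of $Z(F)$ at a finite set $T_F$ of smooth points of $Z(F)$, and that these tangencies are simple. For $x\in T_F$, we set $\tau_F(x)=1$ if the restriction of $F$ to the line $(px)$ has a local maximum at $x$, and $\tau_F(x)=-1$ if it has a local minimum.

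\begin{Lemma}\label{lemme 3}
The difference $\chi(F)-\frac12\sum_{x\in T_F}\tau_F(x)$ is nonnegative. It equals $0$ or $1$ if $F$ is regular.
\end{Lemma}

\begin{proof}
The Euler characteristic of the open surface $\{F>0\}$ equals its Euler characteristic with compact supports, which is additive. The point $p$ contributes $1$ or $0$ according to the sign of $F(p)$. For a line $\ell$ through $p$, let $k(\ell)$ be the number of open intervals which form $\{F>0\}\cap(\ell\setminus\{p\})$. Projecting from $p$, we see that the complement of $p$ contributes
$$\sum_\ell\Big(\tfrac12k(\ell^-)+\tfrac12k(\ell^+)-k(\ell)\Big).$$
Here $\ell$ runs over the lines which contain a saddle or a point of $T_F$, and $\ell^\pm$ are nearby lines on either side. This is a sum of local terms. A point $x\in T_F$ contributes $\frac12\tau_F(x)$. A saddle contributes $1$ if $\ell$ passes through its negative sectors, and $0$ otherwise.
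\end{proof}

For a unit vector $z$ and $\delta<1$, we set
$$Q_{z,\delta}(x)=(1-\delta)q(x)-\langle x,z\rangle^2.$$
This quadratic form is positive for $\delta<0$ and has a node at $z$ for $\delta=0$. For $\delta>0$ it is negative exactly on an open round disc of $\RP$ centered at $z$. We call a quadratic form \emph{indefinite} if it takes both signs.

\begin{Lemma}\label{lemme 4}
Let $T\subset\RP$ be a finite set or a closed round disc. The indefinite quadratic forms which are positive on $T$ form a connected open set.
\end{Lemma}

\begin{proof}
Assume that $T\neq\emptyset$. For $z\notin T$, the set $K_z$ of quadratic forms which are positive on $T$ and negative at $z$ is convex. It contains $Q_{z,\delta}$ for small $\delta>0$, and it meets $K_{z'}$ for $z'$ close to $z$. As $\RP\setminus T$ is connected, so is the union of the $K_z$. The case $T=\emptyset$ follows by letting a one point set $T$ vary.
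\end{proof}

\begin{Definition}\label{def 3}
Let $u$ be a form of even degree and $s=\pm1$. A \emph{small conic of sign $s$} for $u$ is a form $sQ_{z,\delta}$, with $0<\delta<1$, such that the circle $\{Q_{z,\delta}=0\}$ misses $Z(u)$, and such that the intersection of $Z(u)$ with the disc $\{Q_{z,\delta}<0\}$ is empty, a point or a strictly convex oval.
\end{Definition}

\begin{Proposition}\label{prop 2}
Let $u$ be a regular form of even degree. Let $Q$ and $Q'$ be small conics for $u$, of signs $s$ and $s'$, with $\chi(su)\geq c$ and $\chi(s'u)\geq c$. Then $\chi(uQ)\geq c-4$, and there is a path $(Q_t)$ of indefinite quadratic forms from $Q$ to $Q'$ with the following properties.
\begin{enumerate}
\item For every $t$, either $Z(Q_t)$ is a smooth conic, transverse to $Z(u)$ except for at most one simple tangency, or it is a pair of lines transverse to $Z(u)$ whose common point is not on $Z(u)$.
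\item For all but finitely many $t$, $\chi(uQ_t)\geq c-4$.
\end{enumerate}
\end{Proposition}

\begin{proof}
As $u$ is regular of even degree, $Z(u)$ contains no line. We choose a generic point $p$. Then Lemma \ref{lemme 3} applies to $u$, $uQ$ and $uQ'$, the points of $T=T_u$ lie on distinct lines through $p$, and $T$ contains the center of neither small conic. We set $S_0=\frac12\sum_{x\in T}\tau_u(x)$. By Lemma \ref{lemme 3},
\begin{equation}\label{S0}
sS_0\geq c-1\quad\text{and}\quad s'S_0\geq c-1 .
\end{equation}
For a quadratic form $R$ which does not vanish on $T$, we set
$$S(R)=\frac12\sum_{x\in T}\tau_u(x)\sign R(x).$$
Outside a subset of positive codimension of the forms $R$, Lemma \ref{lemme 3} applies to $uR$. At $x\in T$ we have $\tau_{uR}(x)=\tau_u(x)\sign R(x)$, and $T_{uR}$ contains at most two other points, which lie on the conic. Therefore
\begin{equation}\label{SR}
\chi(uR)\geq S(R)-1.
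\end{equation}
Let $\mathcal Q$ be the set of indefinite $R$ such that $S(R)\geq c-3$ whatever signs are assigned to the points of $T$ where $R$ vanishes. It is open. We show that $Q$ and $Q'$ lie in the same component of $\mathcal Q$.

The disc of $Q$ contains at most two points of $T$. So $S(Q)\geq sS_0-2\geq c-3$, and $\chi(uQ)\geq c-4$ by (\ref{SR}). By shrinking this disc we join $Q$, within $\mathcal Q$, to a form of constant sign $s$ on $T$. We do the same for $Q'$. By Lemma \ref{lemme 4} and (\ref{S0}), the indefinite forms of constant sign $s$ on $T$ form a connected subset of $\mathcal Q$, and likewise for $s'$. This settles the cases $s'=s$ and $T=\emptyset$.

Assume now that $s'=-s$ and that $T$ has $N\geq1$ points. Then $-|S_0|\geq c-1$ by (\ref{S0}). We use the cycle lemma \cite{DvoMot}. The pencil orders $T$ cyclically, and the numbers $s\tau_u(x)-2sS_0/N$ add up to zero. By starting just after a place where their partial sums are maximal, we can number the points $x_1,\dots,x_N$ in cyclic order so that
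$$\sum_{i\leq j}s\tau_u(x_i)\leq \frac{2j}{N}\,sS_0\qquad(0\leq j\leq N).$$
Let $\ell_\theta$, $\theta\in[0,\pi]$, be a path of linear forms running once through the pencil in this order, from a line $\ell_0$ between $x_N$ and $x_1$ to $\ell_\pi=-\ell_0$. For $0<\theta<\pi$ the form $R_\theta=s\ell_0\ell_\theta$ is indefinite. Its sign on $T$ changes from $s$ to $-s$, one point at a time. After $j$ changes,
$$S(R_\theta)=sS_0-\sum_{i\leq j}s\tau_u(x_i)\geq\Big(1-\frac{2j}N\Big)sS_0\geq-|S_0|\geq c-1.$$
So $R_\theta\in\mathcal Q$, and again $Q$ and $Q'$ are joined within $\mathcal Q$.

The indefinite forms which fail the first property form a semialgebraic set of codimension at least two. Indeed, a non-simple tangency at a given point imposes three independent conditions on a conic. Tangencies at two given points impose four, except along the finitely many bitangents, where they impose three. Finally, a generic pair of lines satisfies the property. A generic piecewise linear path from $Q$ to $Q'$ in $\mathcal Q$ thus has the first property. It has the second one by (\ref{SR}).
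\end{proof}

\section{Unknotting the Arnold surfaces}\label{sec proofs}

We first use one conic to deform an arbitrary curve into an empty one, see Proposition \ref{prop 3}. We then carry a reserve of ovals along this deformation and trade it for a union of lines, see Propositions \ref{prop 4} and \ref{prop 5}. Proposition \ref{prop 6} provides the positive factor for curves far from the discriminant, and the proofs of our results come last.

\subsection{An auxiliary conic}

\begin{Proposition}\label{prop 3}
Let $g$ be a regular form of even degree $n$ with $Z(g)\neq\emptyset$, and let $c=\min(\chi(g),0)$. There is a generic $(c-10)$-admissible path in $V_{n+2}$ from $qg$ to $-q^{n/2+1}$.
\end{Proposition}

\begin{proof}
\emph{A tame path.} Let $(g_t)$ be a generic path in $V_n$ from $g$ to $-q^{n/2}$. Near a parameter at which a maximum or a minimum is crossed, the part of $Z(g_t)$ close to the node is empty, a point or a strictly convex oval. We can thus subdivide $[0,1]$ into intervals $I_j=[t_{j-1},t_j]$, $1\leq j\leq J$, with the following properties. The forms $g_{t_j}$ are regular and each $I_j$ contains at most one singular parameter. Some closed round disc misses $Z(g_t)$ for all $t\in I_j$. If a maximum or a minimum is crossed on $I_j$, there is also a conic centered at this node which is small for all $g_t$, $t\in I_j$.

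Let $s_j=\pm1$ be the sign for which $\chi(s_jg_{t_{j-1}})\geq1$. A crossing changes $\chi$ by one, so that
\begin{equation}\label{signs}
\chi(s_jg_t)\geq0\geq c\quad\text{for all $t\in I_j$ such that $g_t$ is regular.}
\end{equation}
We choose a conic $Q_j$ of sign $s_j$ which is small for all $g_t$, $t\in I_j$, as follows. If the path $(s_jg_t)$ crosses a minimum on $I_j$, we center $Q_j$ at this node, which then becomes a maximum of $g_tQ_j$. Otherwise we let the disc of $Q_j$ miss the curves $Z(g_t)$. We also choose a small conic $Q_0$ of sign $+1$ whose closed disc lies in $\{g<0\}$, and a small conic $Q_{J+1}$ of sign $+1$ for $g_1=-q^{n/2}$.

We now concatenate the following paths of products of two factors.
\begin{enumerate}
\item We keep $g$ fixed, deform $q$ through positive forms to some $Q_{z,\delta}$ with $\delta<0$, where $z$ is the center of $Q_0$, and increase $\delta$ to reach $Q_0$. The node which is crossed is a maximum of the product.
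\item For $j=0,\dots,J$, we keep $g_{t_j}$ fixed and move $Q_j$ to $Q_{j+1}$ by Proposition \ref{prop 2}. Then, if $j<J$, we keep $Q_{j+1}$ fixed and let $t$ run through $I_{j+1}$. Proposition \ref{prop 2} applies by (\ref{signs}) and because $\chi(g)\geq c$ and $\chi(g_1)=0\geq c$.
\item We keep $g_1$ fixed and deform $Q_{J+1}$ to $q$ by shrinking its disc. The node which is crossed is again a maximum.
\end{enumerate}
We obtain a tame path $(F_t)$ from $qg$ to $-q^{n/2+1}$. By Proposition \ref{prop 2} and (\ref{signs}),
\begin{equation}\label{most}
\chi(F_t)\geq c-4\quad\text{for all but finitely many }t.
\end{equation}
Apart from transverse intersections of its two factors, $F_t$ has at most one real singular point. This point is a node or a simple tangency of the factors, so its Milnor number is at most three.

\emph{Its smoothing.} We claim that for all small enough $\eps>0$, every $F_t-\eps$ is $(c-10)$-admissible. No $F_t$ is positive everywhere, so $F_t-\eps$ takes a negative value. The first condition of Definition \ref{def 1} holds by Lemma \ref{lemme 2}. By compactness, it suffices to check the second one for $t$ near a given parameter $t_*$.

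Let $\eta>0$ be such that $F_{t_*}$ has no nonzero critical value in $[-\eta,\eta]$. Let $t$ be close to $t_*$, let $0<\eps<\eta$, and let $H\in V_{n+2}$ be a Morse function close to $F_t$, with $\eps$ as a regular value. The set $\{H\geq\eta\}$ has Euler characteristic $\chi(F_{t_*})$, and the critical points of $H$ with value in $[\eps,\eta]$ lie near the singular points of $F_{t_*}$. A transverse intersection of the two factors persists at the parameter $t$, so the only critical point of $F_t$ near it has value zero. Hence the corresponding critical value of $H$ is less than $\eps$ once $H$ is close enough to $F_t$. Near the remaining singular point, $H$ has at most three critical points. Morse theory gives
\begin{equation}\label{three}
|\chi(H-\eps)-\chi(F_{t_*})|\leq3.
\end{equation}
Morse functions are dense and $\chi$ is locally constant on regular forms. So (\ref{three}) holds for all regular forms $H-\eps$ close to $F_t-\eps$.

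We apply (\ref{three}) with $H=F_t$, with $t$ as in (\ref{most}), and with $\eps$ so small that $F_t$ has no critical value in $(0,\eps]$. This gives $\chi(F_{t_*})\geq c-7$. Then (\ref{three}) gives $\chi(H-\eps)\geq c-10$ in general, which proves the claim.

The two ends of $(F_t)$ are regular and $c$-admissible, so for small $\eps$ they are joined to the ends of $(F_t-\eps)$ by $c$-admissible segments. A small perturbation makes the resulting path generic.
\end{proof}

\subsection{A reserve of ovals}

Let $r\geq1$ and let $B\subset\RP$ be a closed round disc. We choose coordinates in which $B$ lies in the chart $\{x_0\neq0\}$. Let $\alpha(x_0,x_1)$ and $\beta(x_0,x_2)$ be products of $r$ distinct real linear forms each, whose common zeros are $r^2$ points in the interior of $B$. We set
$$D_\delta=\alpha^2+\beta^2-\delta q^r.$$
This form is positive for $\delta<0$ and has $r^2$ nodes for $\delta=0$. For small $\delta>0$ it is regular, and $\{D_\delta\leq0\}$ consists of $r^2$ disjoint discs in the interior of $B$. We then call $D_\delta$ an \emph{$r$-reserve in $B$}.

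To \emph{open} the reserve is to deform $q^r$ linearly to $D_{-1}$ and then to increase $\delta$ up to a small positive value. To \emph{close} it is to run this path backwards. Let $G$ be a form which is negative on $B$. Then the nodes of $D_0$ are maxima of $GD_0$. Moreover $\chi(GD_\delta)$ equals $\chi(G)$ for $\delta\leq0$, and $\chi(G)+r^2$ for small $\delta>0$.

\begin{Proposition}\label{prop 4}
Let $g$ be a regular form of even degree $n$ with $Z(g)\neq\emptyset$. Let $r^2\geq\max(\chi(g),0)+10$, and let $m\geq4r+2$ be even. There is a $\chi(g)$-admissible path in $V_{n+m}$ from $q^{m/2}g$ to a form $-q^aD$, where $D$ is an $r$-reserve and $a=(n+m)/2-r$.
\end{Proposition}

\begin{proof}
Let $(G_t)$ be the path given by Proposition \ref{prop 3}. Each $G_t$ takes a negative value. So we can subdivide $[0,1]$ into intervals $L_1,\dots,L_k$ and find closed round discs $B_1,\dots,B_k$ such that $G_t<0$ on $B_i$ for $t\in L_i$. After passing to smaller discs, we may assume that they are disjoint.

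We consider products $q^bG_tD'D''$, where $2b=m-4r-2$ and $D',D''\in V_{2r}$. We start from $t=0$ and $D'=D''=q^r$. We first open a reserve $D'$ in $B_1$. This step is $\chi(g)$-admissible by Lemma \ref{lemme 1}. Then we let $t$ run through $L_1$, open a reserve $D''$ in $B_2$, close $D'$, let $t$ run through $L_2$, open $D'$ in $B_3$, close $D''$, and so on. We end with a form $-q^aD$.

After the first step, at least one reserve is open at all times. The real singular points of the product $F$ are the possible node of $G_t$ and the maxima coming from a reserve. Let $\nu\leq 1$ be the number of saddles. By the converse part of Lemma \ref{lemme 1}, applied to $G_t$, no node is a minimum and
$$\chi(F)-\nu\geq\chi(G_t)-\nu+r^2\geq\min(\chi(g),0)-10+r^2\geq\chi(g).$$
Hence $F$ is $\chi(g)$-admissible by Lemma \ref{lemme 1}.
\end{proof}

\begin{Proposition}\label{prop 5}
Let $D$ be an $r$-reserve and $a\geq2r+1$. There is an $(r^2-2)$-admissible path from $-q^aD$ to a nonsingular form $f'$ such that $\A(f')$ is standard.
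\end{Proposition}

\begin{proof}
Let $B$ be the disc of $D$. In an affine chart containing $B$, we take $a$ vertical and $a$ horizontal lines which miss $B$, and we perturb them slightly so that no three are concurrent. The grid has $(a-1)^2\geq(2r)^2$ bounded cells, which persist under the perturbation. Among them we choose $r^2$ \emph{dominoes}, that is pairs of cells with a common edge, no cell being used twice. We add $2r$ further lines, still with no three concurrent. We deform $-q^aD$ into a product of these $2a+2r$ lines in three steps.
\begin{enumerate}
\item We group the lines of the grid into $a$ pairs, each defined by a quadratic form which is positive on $B$. We turn the $a$ factors $q$ into these forms, one after the other. For each factor, we choose a point $z\notin B$ where the current product is negative. Such a point exists just outside $B$. We deform $q$ to $Q_{z,\delta}$ with $\delta>0$ small, crossing a maximum. By Lemma \ref{lemme 4}, we then reach the pair of lines through indefinite forms which are positive on $B$. We choose this path generically, so that whenever the conic is a pair of lines, their common point lies on none of the lines already present.
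\item We close the reserve $D$.
\item We turn the resulting $r$ factors $q$ into the remaining $r$ pairs of lines as in the first step, with no condition on $B$.
\end{enumerate}
During the first two steps, the product of the factors other than the reserve is negative on $B$. If each line already present is counted as a separate factor, we obtain a tame path $(F_t)$. It has the two following properties.

First, $b_0(\{F_t\leq0\})\leq2$. Indeed, let $H_t$ be the product of the factors other than the reserve, with $H_t=F_t$ in the third step. Its zero locus is a union of lines and of at most one conic, so it has at most two components. Unless $H_t$ is negative everywhere, each component of $\{H_t\leq0\}$ contains one of them. The set $\{F_t\leq0\}$ is obtained from $\{H_t\leq0\}$ by removing from the interior of $B$ finitely many open discs with disjoint closures. This does not change the number of components.

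Second, there is $\eps_1>0$ such that for every $t$, the function $F_t$ exceeds $\eps_1$ somewhere in each of $r^2$ distinct components of $\{F_t>0\}$. During the first step, these are the discs of the reserve. During the other two, $F_t$ changes sign across the middle edge of each domino, because no other factor vanishes identically on this edge. So the maximum of $F_t$ on each closed domino is positive, and it depends continuously on $t$. As $F_t$ vanishes on the boundary of every cell, different dominoes yield different components.

Let $\eps>0$ be small and let $G$ be a regular form close to $F_t-\eps$. The set $\{G>0\}$ lies in $\{F_t>0\}$ and meets these $r^2$ components, so $b_0(\{G>0\})\geq r^2$. By Lemma \ref{lemme 2}, $b_0(\{G<0\})\leq2$. The ovals of $G$ cut $\RP$ into regions, one more than there are ovals. All of them are spheres with holes, except one which is a projective plane with holes. If $l$ is the number of ovals, we get
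$$\chi(G)\geq 2b_0(\{G>0\})-l-1=b_0(\{G>0\})-b_0(\{G<0\})\geq r^2-2.$$
Together with Lemma \ref{lemme 2}, this shows that $(F_t-\eps)$ is $(r^2-2)$-admissible for all small $\eps>0$. So is the segment from the regular form $F_0$ to $F_0-\eps$.

Finally, the base points of the pencil $F_1-\eps q^{a+r}$ are imaginary. The differential of $F_1$ does not vanish at these points, whereas that of $q^{a+r}$ does. By Bertini's theorem, $f'=F_1-\eps$ is nonsingular for all small $\eps>0$. Then $\A(f')$ is standard by the first part of Theorem \ref{theo 0}.
\end{proof}

\subsection{Curves far from the discriminant}

For $f\in V_d$ and $x\in S^2$, we set
$$|f|_x=\big(f(x)^2+|\nabla f(x)|^2/d\big)^{1/2},$$
where $\nabla$ is the spherical gradient. At $x=(1,0,0)$, the three components of $(f(x),\nabla f(x)/\sqrt d)$ are the coordinates of $f$ along the orthonormal vectors $x_0^d$, $\sqrt d\,x_0^{d-1}x_1$ and $\sqrt d\,x_0^{d-1}x_2$. By $O(3)$-invariance, for every $x$ this vector is a standard Gaussian under $\mu_d$, and $|f|_x$ is the distance from $f$ to the space of forms singular at $x$. In particular $|f(x)|\leq\|f\|$ and, as observed by C.~Raffalli \cite{Raffalli},
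\begin{equation}\label{distance}
\dist(f,\Sigma_d)=\min_{x\in S^2}|f|_x .
\end{equation}
By Bernstein's inequality on great circles, the gradient and the Hessian of $f$ have norms at most $d\sup|f|$ and $d^2\sup|f|$ respectively. The next proposition follows the method of \cite{DiaLer}.

\begin{Proposition}\label{prop 6}
Let $d\geq12$ be even and let $n$ be the largest even integer with $n\leq d/6$. Every nonzero $f\in V_d$ which satisfies (\ref{far}) is joined by a segment of regular forms to a form $q^{(d-n)/2}g$ with $g\in V_n$.
\end{Proposition}

\begin{proof}
The space $V_d$ is the sum of the spaces $q^{(d-k)/2}\mathcal H_k$, for $k\leq d$ even, where $\mathcal H_k$ is the space of harmonic forms of degree $k$. These are pairwise non-isomorphic irreducible representations of $O(3)$, so the sum is orthogonal. On the sphere, the reproducing kernel of the $k$-th summand is a multiple $w_kP_k(\langle x,y\rangle)$ of the Legendre polynomial, normalized by $P_k(1)=1$. These kernels add up to the kernel $\langle x,y\rangle^d$ of $V_d$. The Legendre expansion of $t^d$ and the inequality $(1-v)/(1+v)\leq\exp(-2v)$, $0\leq v\leq1$, give
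$$w_k=\frac{2k+1}{d+1}\prod_{j=0}^{k/2-1}\frac{d-2j}{d+2j+3}\leq2\exp\Big(-\frac{k(k-2)}{2d}\Big).$$
We write $f=q^{(d-n)/2}g+\rho$, where $\rho$ is the sum of the components with $k\geq n+2$. For these $k$ we have $k(k-2)\geq\frac d6(\frac d6-2)$. By the Cauchy--Schwarz inequality,
$$\sup_{S^2}|\rho|\leq\Big(\sum_{k\geq n+2}w_k\Big)^{1/2}\|f\|\leq\sqrt d\,\exp\Big(\frac1{12}-\frac d{144}\Big)\|f\|.$$
So for every $x$ we have $|\rho|_x\leq\sqrt{1+d}\,\sup|\rho|<2d\exp(-d/144)\|f\|$. By (\ref{far}) and (\ref{distance}), $|f-t\rho|_x>0$ for all $x\in S^2$ and $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo 1}]
Let $\chi_+=\max(\chi(g),0)$ and $r=\lceil\sqrt{\chi_++10}\,\rceil$. Then
$$6r+2\leq6\sqrt{\chi_+}+6\sqrt{10}+8\leq m.$$
The positive forms make up a convex cone, so $f$ is joined to $q^{m/2}g$ by a path of regular forms. Along this path $\chi$ is constant and the real locus is nonempty. Hence $\chi(f)=\chi(g)$ and the path is $\chi(f)$-admissible.

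By Proposition \ref{prop 4}, it extends to a $\chi(f)$-admissible path ending at $-q^aD$, where $D$ is an $r$-reserve and $a=(n+m)/2-r\geq2r+1$. As $r^2-2\geq\chi(f)$, Proposition \ref{prop 5} extends it further to a nonsingular form $f'$ with $\A(f')$ standard. By Proposition \ref{prop 1}, $\A(f)$ is standard.

For the last assertions, we apply this to both $f$ and $-f$. Since $\chi(g)+\chi(-g)=1$, one of these two integers is nonpositive. Both are at most $l$, because $\{g>0\}$ and $\{g<0\}$ have at most $l$ components each.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro 1}]
Let $\eta=2d\exp(-d/144)$. As $\dist(f,\Sigma_d)\leq\|f\|$, the hypothesis (\ref{far}) forces $\eta\leq1$, hence $d\geq240$. Let $n$ and $g$ be given by Proposition \ref{prop 6}. The form $g$ is regular and $Z(g)\neq\emptyset$. By Harnack's bound it has $l\leq n^2/2$ ovals, so that
$$6\sqrt l+30\leq\frac{17}4\,n+30\leq\frac{17d}{24}+\frac d8=\frac{5d}6\leq d-n.$$
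By Theorem \ref{theo 1}, both Arnold surfaces of $C_f$ are standard.

It remains to bound the measure of the set where (\ref{far}) fails, for large $d$. Markov's inequality applied to $\exp(\|f\|^2/4)$ gives
$$\mu_d(\|f\|>2d)\leq2^{\dim V_d/2}\exp(-d^2)\leq\exp(-d^2/2).$$
Let $\Lambda\subset S^2$ be a set of $O(1/\eta)$ points such that every point of $S^2$ is within distance $\sqrt\eta$ of $\Lambda$. Assume that $\|f\|\leq2d$ and that (\ref{far}) fails. By (\ref{distance}), $|f|_x\leq\eta\|f\|$ for some $x$. Let $y\in\Lambda$ be within distance $\sqrt\eta$ of $x$. The bound on the Hessian shows that $|\nabla f|\leq2d^2\sqrt\eta\,\|f\|$ along the geodesic from $x$ to $y$. Hence
$$|\nabla f(y)|\leq4d^3\sqrt\eta\quad\text{and}\quad|f(y)|\leq6d^3\eta .$$
The vector $(f(y),\nabla f(y)/\sqrt d)$ is a standard Gaussian in $\R^3$, so for a given $y$ this event has probability $O(d^8\eta^2)$. Summing over $\Lambda$, we find that (\ref{far}) fails with probability at most
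$$\exp(-d^2/2)+O\big(d^9\exp(-d/144)\big),$$
which is less than $\exp(-d/150)$ for $d$ large enough.
\end{proof}

\end{document}
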